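\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{scalestheorem}{Theorem \ref{thm:scales}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Cut points in asymptotic cones of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olshanskii, Osin and Sapir found a finitely generated group which has cut points
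in one asymptotic cone and none in another. Their group is not finitely
presented. We construct a finitely presented group with this property, which is
moreover torsion-free and has solvable word problem. Thus an unconstricted
finitely presented group need not be wide. If torsion is allowed, the scales at
which the cut points disappear can be any infinite recursively enumerable set.
We compute the divergence of the groups realizing these sets.
\end{abstract}
\maketitle

\section{Introduction}

Cut points in asymptotic cones are among the weakest signs of negative curvature
that a group can show. A Morse geodesic produces them in every asymptotic cone
\cite{DMS}, so they are present for non-elementary hyperbolic and relatively
hyperbolic groups, mapping class groups and rank one CAT(0) groups. At the other
extreme, a group which is not virtually cyclic has no cut points in any cone if
it satisfies a law or has a central element of infinite order \cite{DS}.
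Following Dru\c{t}u and Sapir, a finitely generated group is called \emph{wide}
if none of its asymptotic cones has a cut point, and \emph{unconstricted} if at
least one of them has no cut point. The first condition is equivalent to linear
divergence \cite{DMS}. The second is the hypothesis of the rigidity theorems for
relatively hyperbolic groups in \cite{DS}, and the base case in the definition
of thickness in \cite{BDM}.

Dru\c{t}u and Sapir asked whether the two conditions agree \cite{DS}. For
finitely generated groups they do not. Olshanskii, Osin and Sapir \cite{OOS}
built a group with one cone an $\R$-tree and another the product of an $\R$-tree
with a circle. No example of that kind can be finitely presented, since by a
theorem of Kapovich and Kleiner \cite[Appendix]{OOS} a finitely presented group
with an $\R$-tree among its cones is hyperbolic. Nor does it help simply to
apply the Higman embedding theorem, which gives no control over cut points in
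the cones of the larger group. Olshanskii and Sapir \cite{OS2} did construct a
finitely presented group with non-homeomorphic cones, but these are told apart
by simple connectivity. As far as we know, the question has remained open for
finitely presented groups. We answer it here.

\begin{maintheorem}
There is a torsion-free, finitely presented group $G$ with solvable word problem
such that
\begin{enumerate}
\item some asymptotic cone of $G$ has no cut points, and
\item in some other asymptotic cone of $G$, every point is a cut point.
\end{enumerate}
In particular, $G$ is unconstricted but not wide.
\end{maintheorem}

The group contains elements $z_j$, $j \geq 1$, of length roughly $j$. Two of the
generators conjugate $z_j$ to $z_{j+1}$. All the others commute with $z_j$,
provided that $j$ lies in an interval $[m,2m]$ with $m$ in a chosen set $S$. An
element $z_j$ from the middle of such an interval behaves like a central element
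on a ball of radius $m/4$, and this rules out cut points at scale $m$. The
commutation relations are infinite in number, but we arrange for them to follow
from finitely many, by making a stable letter commute with a finitely generated
subgroup which contains the relevant $z_j$.

When the $z_j$ are given order two, the same construction allows us to decide
for every cone whether it has cut points.

\begin{scalestheorem}
Let $S$ be an infinite, recursively enumerable set of positive integers. There
is a finitely presented group $G$ such that, for every non-principal ultrafilter
$\omega$ and every sequence $d_n \to \infty$, the following are equivalent:
\begin{enumerate}
\item $\Cone^\omega(G,(d_n))$ has no cut points,
\item there are $m_n \in S$ with $0 < \lim_\omega m_n/d_n < \infty$.
\end{enumerate}
Moreover, $G$ can be chosen to retract onto any given finitely presented group.
\end{scalestheorem}

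Several of the ingredients come from earlier work. The use of a sparse set of
scales to vary the cone is due to Thomas and Velickovic \cite{TV}, and sparse
central subgroups serve this purpose in \cite{OOS} and in the work of Cornulier
and Tessera \cite{CT}. The group containing the $z_j$ is modeled on the matrix
groups of Hall \cite{Hall} and Abels \cite{Abels}. Writing a recursively
enumerable subgroup as an intersection of finitely generated ones is a technique
of Higman \cite{Higman}, and the use of a fiber product to do so goes back to
Mihailova \cite{Mihailova}. Finally, our lower bound on the length of a path
avoiding a ball adds up the cost of crossing successive walls. This is the
argument applied to hyperplanes by Behrstock and Charney \cite{BC} and by
Charney and Sultan \cite[Theorem 4.2]{CS}.

In the final section we show that the group in Theorem \ref{thm:scales} has
divergence equivalent to $\min\{n^2,n^+\}$, where $n^+$ is the least element of
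$S$ which is at least $n$. For sparse $S$, this function is linear at some
scales and quadratic at others. Brady and Tran \cite{BT} have produced many
other divergence functions of finitely presented groups, all of them at least
quadratic. We note that our torsion-free examples contain free abelian subgroups
of infinite rank, and we do not know whether a group with a finite classifying
space can be unconstricted without being wide.

Section \ref{sec:detours} translates the existence of cut points into a
statement about paths in the Cayley graph and states the two embedding results
that we need. The groups are defined in Section \ref{sec:groups}. In Section
\ref{sec:cones} we bound the lengths of paths avoiding a ball, from above and
from below, and deduce the two theorems above. Section \ref{sec:divergence}
treats divergence.

\section{Cut points and detours}\label{sec:detours}

\subsection{Background}

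Let $G$ be a group with a fixed finite generating set, word length $|\cdot|$ and
word metric $d(g,h)=|g^{-1}h|$. Let $\omega$ be a non-principal ultrafilter on
$\N$ and let $d_n \to \infty$. The \emph{asymptotic cone}
$\Cone^\omega(G,(d_n))$ consists of the sequences $(a_n)$ in $G$ with
$|a_n|/d_n$ bounded, with distance $\lim_\omega d(a_n,b_n)/d_n$, where sequences
at distance zero are identified. Its base point $o$ is the class of the constant
sequence $1$. The cone is a homogeneous geodesic space, see \cite{DS}. So either
every point is a cut point or none is, and we need only examine $o$.

\begin{definition}[detour]
An \emph{$R$-detour} is an edge path in the Cayley graph of $G$ all of whose
vertices $v$ satisfy $|v| \geq R$.
\end{definition}

The next lemma is standard, compare \cite[Section 3]{DMS}.

\begin{lemma}\label{lem:criterion}
Let $a=(a_n)$ and $b=(b_n)$ be points of $\Cone^\omega(G,(d_n))$ other than $o$.
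They lie in the same component of the complement of $o$ if and only if there are
$\epsilon,E>0$ such that, for $\omega$-almost every $n$, some
$\epsilon d_n$-detour of length at most $Ed_n$ joins $a_n$ to $b_n$.
\end{lemma}

\begin{proof}
Given such detours, parameterize them by $[0,1]$ at constant speed. Their
ultralimit is a Lipschitz path from $a$ to $b$ which misses $o$.

Conversely, consider the endpoints of all finite sequences $a=v_0,v_1,\dots,v_k$
in the cone with $d(v_i,v_{i+1}) < \frac12 d(v_i,o)$ for each $i$. They form an
open and closed subset of the complement of $o$, so $b$ is one of them. Choose
representatives of the $v_i$ and join consecutive ones by geodesics in the
Cayley graph. This gives the required detours.
\end{proof}

We will use two known constructions. The first is a metric form of the Higman
embedding theorem. It is due to Olshanskii \cite{Ol}, and the last sentence is
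due to Olshanskii and Sapir \cite{OS1}.

\begin{theorem}\label{thm:higman}
Every finitely generated, recursively presented group is isomorphic to an
undistorted subgroup of a finitely presented group $K$. If the given group has
solvable word problem, then $K$ can be chosen to have solvable word problem.
\end{theorem}

The second, due to Rips \cite{Rips}, is needed only to remove torsion.

\begin{theorem}\label{thm:rips}
For every finitely presented group $K$ there is a surjection $L_0 \to K$ with
finitely generated kernel, where $L_0$ is torsion-free and has a finite
$C'(1/6)$ presentation.
\end{theorem}

\subsection{Detours in products}

A direct product of infinite groups has short detours at every scale. We need
this fact for cosets of a product inside a larger group.

\begin{lemma}\label{lem:product}
Let $Q=A\times L$ be a subgroup of $G$, with $A$ and $L$ infinite. Suppose that
the generating set of $G$ contains generating sets of $A$ and $L$, and that $Q$,
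with the union of these, is isometrically embedded. Let $a,b$ lie in the same
left coset of $Q$ and satisfy $|a|,|b| \geq \rho$. Then $a$ and $b$ are joined by
a $\frac{\rho}{5}$-detour of length at most $d(a,b)+4\rho+4$.
\end{lemma}

\begin{proof}
If every element of the coset has length at least $\rho/5$, take a geodesic in
the coset. Otherwise write the coset as $cQ$ with $|c|<\rho/5$, and give the
point $c(u,v)$ the coordinates $u \in A$ and $v \in L$. Call a coordinate
\emph{large} if it has length at least $2\rho/5$. A point with a large
coordinate has length at least $\rho/5$ in $G$. So as long as one coordinate is
large, we may move the other freely.

The points $a$ and $b$ are at distance at least $4\rho/5$ from $c$, so each has
a large coordinate. If its other coordinate is not large, move that coordinate
to an element of length $\lceil 2\rho/5 \rceil$. This takes at most $\rho+1$
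steps. We obtain points $a',b'$ with both coordinates large and with
$d(a',b') \leq d(a,b)+2\rho+2$. Join them by changing first one coordinate and
then the other.
\end{proof}

\section{The Groups}\label{sec:groups}

From now on $\kk$ is either $\Z$ or $\Z/2$, and $S$ is an infinite, recursively
enumerable set of positive integers. We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{An extension of $F_2\times F_2$}

Let $A$ be the group with generators $x,y,\sigma,\tau$ and relations
\[
[x,\tau]=[\sigma,y]=[\sigma,\tau]=1, \qquad
[z,x]=[z,y]=[z,\sigma\tau^{-1}]=1,
\]
where $z$ stands for $[x,y]$. If $\kk=\Z/2$, add the relation $z^2=1$. Let
$\chi\colon A \to \Z$ send $\sigma,\tau$ to $1$ and $x,y$ to $0$. Set
\[
z_j=\sigma^j z\sigma^{-j}, \qquad M=\langle z_j \mid j\in\Z\rangle, \qquad
B=\ker\chi .
\]
For a Laurent polynomial $f=\sum_j e_jT^j \in \kk[T^{\pm1}]$, let $\supp f$ be
the set of $j$ with $e_j \neq 0$, and let $\|f\|=\max_j |e_j|$. When $\kk=\Z/2$
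we take the $e_j$ in $\{0,1\}$.

\begin{lemma}\label{lem:A}
The group $A$ has the following properties.
\begin{enumerate}
\item $az_ja^{-1}=z_{j+\chi(a)}$ for all $a \in A$. In particular, $M$ is normal
in $A$ and central in $B$.
\item The map $f=\sum e_jT^j \mapsto z(f)=\prod z_j^{e_j}$ is an isomorphism
from $\kk[T^{\pm1}]$ to $M$.
\item $A$ has solvable word problem, and it is torsion-free if $\kk=\Z$.
\item $B$ is generated by $x$, $y$ and $\theta=\sigma\tau^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\sigma$ commutes with $\tau$ and $z$ commutes with $\theta$, we also
have $z_j=\tau^jz\tau^{-j}$. So $\sigma$ and $\tau$ both conjugate $z_j$ to
$z_{j+1}$. The element $y$ commutes with $\sigma$ and $z$, and $x$ commutes with
$\tau$ and $z$, so both commute with $z_j$. Note also that $\chi(z_j)=0$, so
$M \subset B$.

(2) By (1) the group $M$ is abelian, so the map is a surjective homomorphism.
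Let $E_{ij}(f)$ denote an elementary matrix. The assignment
\[
x\mapsto E_{12}(1),\quad y\mapsto E_{23}(1),\quad
\sigma\mapsto \diag(T,1,1),\quad \tau\mapsto \diag(1,1,T^{-1})
\]
respects the relations. It defines a representation $A \to GL_3(\kk[T^{\pm1}])$
which sends $z(f)$ to $E_{13}(f)$. This proves injectivity.

(3) Setting $z=1$ in the presentation shows that $A/M$ is the direct product of
the free groups on $\{x,\sigma\}$ and $\{y,\tau\}$. Hence $A$ is torsion-free
whenever $M$ is. The representation above is injective on $M$, so $A$ embeds in
$(A/M)\times GL_3(\kk[T^{\pm1}])$, where words can be evaluated.

(4) The subgroup $\langle x,y,\theta\rangle$ lies in $B$, and together with
$\sigma$ it generates $A$. It is normalized by $\sigma$, because $\sigma$
commutes with $y$ and $\theta$, while
$\sigma^{\pm1}x\sigma^{\mp1}=\theta^{\pm1}x\theta^{\mp1}$. As $\chi(\sigma)=1$,
it is all of $B$.
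\end{proof}

We will also need rough estimates for the length of $z(f)$ with respect to
$x,y,\sigma,\tau$.

\begin{lemma}\label{lem:length}
Let $f \in \kk[T^{\pm1}]$.
\begin{enumerate}
\item If $|z(f)| \leq \ell$, then $\supp f\subset[-\ell,\ell]$ and
$\|f\|\leq \ell^2$.
\item If $\supp f\subset[0,k]$, then $|z(f)| \leq 12(k+1)\sqrt{\|f\|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compute the matrix of a word one letter at a time. Right multiplication by
$\sigma^{\pm1}$ or $\tau^{\pm1}$ multiplies a column by $T$ or $T^{-1}$. Right
multiplication by $x^{\pm1}$ adds or subtracts the first column from the second,
and $y^{\pm 1}$ does the same with the second and third. So after at most $\ell$
letters, all exponents lie in $[-\ell,\ell]$. Moreover the $(1,1)$ entry is a
power of $T$, the $(1,2)$ entry is a sum of at most $\ell$ terms $\pm T^j$, and
the $(1,3)$ entry is a sum of at most $\ell^2$ such terms.

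(2) Write a positive integer $e$ as $p^2+q$ with $p \geq 1$ and
$0\leq q\leq 2p$. Since $z$ commutes with $x$ and $y$, we have
$z^e=[x^p,y^p][x^q,y]$, and so $|z^{\pm e}|\leq 10\sqrt e$. Now apply this to
each factor in
$z(f)=z^{e_0}\sigma z^{e_1}\sigma\cdots\sigma z^{e_k}\sigma^{-k}$.
\end{proof}

\subsection{Selecting the scales}

Put
\[
I=\Z\cap\bigcup_{m\in S}[m,2m], \qquad M_I=\langle z_j \mid j\in I\rangle .
\]
The subgroup $M_I$ is not normal in $A$, but it is central in $B$. The group $B$
is recursively presented, being a finitely generated subgroup of a finitely
presented group. Since $I$ is recursively enumerable and
$z_j=[\theta^jx\theta^{-j},y]$, the quotient $B/M_I$ is recursively presented as
well. Theorem \ref{thm:higman} therefore gives a finitely presented group $K$
and a homomorphism
\[
\phi\colon B\to K
\]
with kernel $M_I$ and undistorted image. This image is infinite, because $x$ has
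infinite order modulo $M$.

Let $L_0 \to K$ be as in Theorem \ref{thm:rips}, and let $H$ be any finitely
presented group, possibly trivial. Set $L=L_0\times H$, and let
$\pi\colon L\to K$ be the composite of the projection to $L_0$ with
$L_0 \to K$. Then $L$ is infinite and $\ker\pi$ is finitely generated. Define
\[
Q=A\times L, \qquad P=\{(b,l)\in B\times L \mid \phi(b)=\pi(l)\}.
\]
The projection $P \to B$ is onto with kernel $\ker \pi$, so $P$ is infinite and
finitely generated. We identify $A$ with $A\times\{1\}$, and then
$P\cap A=M_I$.

\begin{definition}
The group $G=G(S,\kk)$ is the double HNN extension
\[
G=\langle\, Q,s,t \mid [s,p]=1 \text{ for } p\in P,\ \
[t,a]=1 \text{ for } a\in A \,\rangle .
\]
Its generating set consists of $x,y,\sigma,\tau,s,t$ and a finite generating set
of $L$.
\end{definition}

The notation suppresses the choices of $K$, $L_0$ and $H$. The results of
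Sections \ref{sec:cones} and \ref{sec:divergence} hold for all such choices.

\subsection{Basic properties of $G$}

Killing $s$ and $t$ defines a retraction $\psi\colon G\to Q$ which does not
increase word length. Hence $Q$ and $A$ are isometrically embedded in $G$, and
Lemma \ref{lem:product} applies. We extend $\chi$ to $G$ by letting it vanish on
$L$, $s$ and $t$.

\begin{proposition}\label{prop:basic}
The group $G$ is finitely presented and retracts onto $H$. It is torsion-free if
$\kk=\Z$ and $H$ is torsion-free. If $S$ is recursive and $H$ is trivial, then
$K$ can be chosen so that $G$ has solvable word problem.
\end{proposition}

\begin{proof}
The group $Q$ is finitely presented, and the commutation relations need only be
imposed on generators of $P$ and $A$. The retraction is $\psi$ followed by
projection to $H$. An element of finite order in an HNN extension is conjugate
into the base group, so the second claim follows from Lemma \ref{lem:A}(3).

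If $S$ is recursive, then so is $I$. A word in $A$ represents an element of
$M_I$ exactly when it is trivial in $A/M$ and the $(1,3)$ entry of its matrix is
supported in $I$. So $B/M_I$ has solvable word problem, and we may assume that
$K$ does too. The word problem is also solvable in the small cancellation group
$L$, hence in $Q$. Membership of $(a,l)$ in $A$ is decided by checking $l=1$.
Membership in $P$ is decided by checking $\chi(a)=0$ and then $\phi(a)=\pi(l)$.
Britton's lemma now solves the word problem in $G$.
\end{proof}

\section{Asymptotic Cones of $G$}\label{sec:cones}

\subsection{Short detours}

We begin with the scales in $S$, where $G$ has detours of linear length.

\begin{proposition}\label{prop:short}
Let $m\in S$, and let $a,b\in G$ satisfy $\rho\leq |a|,|b|\leq m/4$. Then $a$ and
$b$ are joined by a $\frac\rho5$-detour of length at most $30m$.
\end{proposition}

\begin{proof}
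For $i\in[m,2m]$ the element $z_i$ lies in $P\cap A$, so it commutes with $s$
and $t$. It also commutes with $x$, $y$ and $L$, while $\sigma$ and $\tau$ shift
its index by one. Let $j=\lfloor 3m/2\rfloor$ and $u=z_j$. When we conjugate $u$
by a word of length at most $m/4$, one letter at a time, the index never leaves
$[m,2m]$. Therefore
\[
ua=a\,z_{j-\chi(a)}, \qquad ub=b\,z_{j-\chi(b)},
\]
with both indices in $[m,2m]$. In particular $ua\in aQ$ and $d(a,ua)\leq 4m+4$,
and likewise for $b$.

Let $\alpha$ be a geodesic from $a$ to $1$ followed by a geodesic from $1$ to
$b$. By Lemma \ref{lem:length}(1) we have $|u|\geq m$, so the translate
$u\alpha$ is a $\frac{3m}{4}$-detour from $ua$ to $ub$, of length at most $m/2$.
By Lemma \ref{lem:product} there are $\frac\rho5$-detours from $a$ to $ua$ and
from $ub$ to $b$, each of length at most $5m+8$. The three paths together have
length at most $30m$.
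\end{proof}

\subsection{Long detours}

Now let $g=st\sigma$. Adding the exponent sums of $s$ and $t$ to $\chi$ gives a
homomorphism $G\to\Z$ which sends each generator to $0$ or $1$, and sends $g$ to
$3$. Thus $|g^N|=3|N|$, and the path spelling the powers of $g$ is a geodesic.
We show that detours for this geodesic are long at scales far from $S$.

\begin{proposition}\label{prop:long}
There is a constant $C\geq 1$ with the following property. Let $N\geq1$ and
$R>0$, and suppose that $g^{-N}$ and $g^N$ are joined by an $R$-detour of length
$\Lambda$. Let $m$ be the largest element of $S\cup\{1\}$ with $m\leq C\Lambda$.
\begin{enumerate}
\item If $\kk=\Z/2$, then $m\geq R/C$ or $\Lambda\geq R^2/C$.
\item If $\kk=\Z$, then $\Lambda\geq R^2/(Cm^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $C_1,C_2,\dots$ for constants, at least $1$, which depend only on $G$.
Note that $\Lambda\geq 6N$ and $R\leq 3N$. Both claims are trivial for bounded
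$R$, so assume $R\geq 6$. Set $n=\lfloor R/6\rfloor$. Then $R/12\leq n<N$.

The vertices of the Bass--Serre tree of $G$ are the cosets $hQ$. An edge of the
Cayley graph from $h$ to $hs$ maps to the edge $hP$ of the tree, an edge from
$h$ to $ht$ maps to the edge $hA$, and all other edges map to vertices. The
geodesic in the tree from $g^{-N}Q$ to $g^NQ$ has the successive edges
\[
\dots,\ g^iP,\ g^isA,\ g^{i+1}P,\ g^{i+1}sA,\ \dots \qquad (-N\leq i<N).
\]
The detour must cross all of these, and its first crossings occur in this order.
Let
\[
p_i=g^i(b_i,l_i)\in g^iP \qquad\text{and}\qquad q_i\in g^isA
\]
be the vertices at which these first crossings begin. For $0\leq i<n$, let
$\ell_i\geq1$ be the length of the part of the detour from $p_i$ to $p_{i+1}$.
This part passes through $q_i$, and $\sum\ell_i\leq\Lambda$.

Applying the retraction gives $\psi(p_i)=(\sigma^ib_i,l_i)$ and
$\psi(q_i)\in A\times\{1\}$. Hence $|l_i|\leq\ell_i$. Since
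$\phi(b_i)=\pi(l_i)$ and the image of $\phi$ is undistorted, the class of $b_i$
in $B/M_I$ has length at most a constant times $\ell_i$. So we can write
\begin{equation}\label{eq:decomp}
b_i=z(f_i)\,c_i, \qquad \supp f_i\subset I, \qquad |c_i|\leq C_1\ell_i .
\end{equation}
We have $|p_i|\geq R$ and $|g^i|\leq R/2$, so $|b_i|+|l_i|\geq R/2$. It follows
that
\begin{equation}\label{eq:far}
R/2\ \leq\ |z(f_i)|+C_2\ell_i \qquad\text{for } 0\leq i<n .
\end{equation}
On the other hand, $|b_i|\leq d(g^i,p_i)\leq 6N+\Lambda\leq2\Lambda$, so
$|z(f_i)|\leq C_3\Lambda$. By Lemma \ref{lem:length}(1), the support of $f_i$
lies in $I\cap[1,C_3\Lambda]$. Let $\mu$ be the largest element of $S\cup\{1\}$
with $\mu\leq C_3\Lambda$. Then
\begin{equation}\label{eq:support}
\supp f_i\subset[1,2\mu] \qquad\text{for } 0\leq i<n .
\end{equation}
We will take $C\geq C_3$, so that $m\geq\mu$. It is therefore enough to prove
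(1) and (2) with $\mu$ in place of $m$.

\medskip
{\bf Case (1):} $\kk=\Z/2$

Here $\|f_i\|\leq1$, so Lemma \ref{lem:length}(2) and \eqref{eq:support} give
$|z(f_i)|\leq36\mu$. If $\mu\leq R/144$, then \eqref{eq:far} shows that every
$\ell_i$ is at least $R/(4C_2)$. Summing over $i$ gives
$\Lambda\geq R^2/(48C_2)$.

\medskip
{\bf Case (2):} $\kk=\Z$

Now $f_i$ may have large coefficients. To bound them we compare two crossings
which are $k=2\mu$ steps apart. For $0\leq i<n-k$, set
$\lambda_i=\ell_i+\dots+\ell_{i+k}$, and note that $\lambda_i\geq k$. The
$A$-coordinates of $\psi(p_i)$ and $\psi(p_{i+k})$ are at distance at most
$\lambda_i$. By \eqref{eq:decomp}, they differ by
\[
(\sigma^ib_i)^{-1}(\sigma^{i+k}b_{i+k})
 = c_i^{-1}\; z(T^kf_{i+k}-f_i)\; \sigma^k c_{i+k}.
\]
Consequently $|z(T^kf_{i+k}-f_i)|\leq C_4\lambda_i$. By \eqref{eq:support}, the
polynomials $f_i$ and $T^kf_{i+k}$ have disjoint supports, so Lemma
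\ref{lem:length}(1) gives
\[
\|f_i\|\leq\|T^kf_{i+k}-f_i\|\leq(C_4\lambda_i)^2 .
\]
Lemma \ref{lem:length}(2) now yields $|z(f_i)|\leq36\,C_4\,\mu\lambda_i$, and
from \eqref{eq:far} we get $\lambda_i\geq R/(C_5\mu)$.

If $n\geq k+1$, then $\{0,\dots,n-1\}$ contains at least
$\frac{n}{2(k+1)}\geq\frac{R}{72\mu}$ disjoint blocks of $k+1$ consecutive
integers. Summing the corresponding $\lambda_i$ gives
$\Lambda\geq R^2/(72\,C_5\mu^2)$. If $n\leq k$, then $R\leq24\mu$, and
$\Lambda\geq1\geq R^2/(24\mu)^2$.
\end{proof}

\subsection{Cut points}

We can now pass to the cones. The first lemma below handles the scales in $S$,
for both choices of $\kk$.

\begin{lemma}\label{lem:nocut}
If there are $m_n\in S$ with $0<\lim_\omega m_n/d_n<\infty$, then
$\Cone^\omega(G,(d_n))$ has no cut points.
\end{lemma}

\begin{proof}
Let $\nu$ be the limit, and let $a,b$ be points other than $o$. Sliding them
along geodesics towards $o$ does not change their components in the complement
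of $o$. So we may assume that both are at distance strictly between $\delta$ and
$\nu/4$ from $o$, for some $\delta>0$. For $\omega$-almost every $n$,
Proposition \ref{prop:short} joins their representatives by a
$\frac{\delta d_n}{5}$-detour of length at most $30m_n\leq60\nu d_n$. By Lemma
\ref{lem:criterion}, $a$ and $b$ lie in the same component.
\end{proof}

\begin{lemma}\label{lem:axis}
Suppose that $\Cone^\omega(G,(d_n))$ has no cut points, and let
$N_n=\lceil d_n\rceil$. Then there are $\epsilon,E>0$ such that, for
$\omega$-almost every $n$, the elements $g^{-N_n}$ and $g^{N_n}$ are joined by
an $\epsilon d_n$-detour of length at most $Ed_n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:criterion} to the points $(g^{\pm N_n})$, which are at
distance $3$ from $o$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $m_n=2^{3^n}$, so that $m_{n+1}=m_n^3$, and let $S=\{m_n \mid n\geq1\}$.
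Take $G=G(S,\Z)$ with $H$ trivial. By Proposition \ref{prop:basic}, $G$ is
finitely presented and torsion-free, and we may assume that its word problem is
solvable. Fix any non-principal ultrafilter $\omega$. By Lemma \ref{lem:nocut},
the cone with scaling sequence $(m_n)$ has no cut points.

Now let $d_n=m_n^{5/2}$, and suppose that $\Cone^\omega(G,(d_n))$ has no cut
points. Apply Proposition \ref{prop:long}(2) to the detours of Lemma
\ref{lem:axis}. For large $n$ we have $CEd_n<m_{n+1}$, so the number $m$ in that
proposition is at most $m_n$. Thus, for $\omega$-almost every $n$,
\[
Ed_n\ \geq\ \frac{\epsilon^2d_n^2}{Cm_n^2}
\ =\ \frac{\epsilon^2}{C}\,m_n^{1/2}\,d_n .
\]
This is impossible, as $m_n\to\infty$. So the cone has a cut point, and by
homogeneity all of its points are cut points.
\end{proof}

The proof uses the triviality of $H$ only for the word problem and for
torsion-freeness. So it also shows that every torsion-free finitely presented
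group is a retract of a torsion-free finitely presented group which is
unconstricted but not wide.

\begin{theorem}\label{thm:scales}
Let $S$ be an infinite, recursively enumerable set of positive integers. There
is a finitely presented group $G$ such that, for every non-principal ultrafilter
$\omega$ and every sequence $d_n \to \infty$, the following are equivalent:
\begin{enumerate}
\item $\Cone^\omega(G,(d_n))$ has no cut points,
\item there are $m_n \in S$ with $0 < \lim_\omega m_n/d_n < \infty$.
\end{enumerate}
Moreover, $G$ can be chosen to retract onto any given finitely presented group.
\end{theorem}

\begin{proof}
Take $G=G(S,\Z/2)$, with $H$ the given group. Proposition \ref{prop:basic} gives
the finite presentation and the retraction, and $(2)\implies(1)$ is Lemma
\ref{lem:nocut}.

For $(1)\implies(2)$, apply Proposition \ref{prop:long}(1) to the detours of
Lemma \ref{lem:axis}. For large $n$ their lengths are less than
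$(\epsilon d_n)^2/C$. So for $\omega$-almost every $n$ there is
$m_n\in S\cup\{1\}$ with $\epsilon d_n/C\leq m_n\leq CEd_n$. Since
$d_n\to\infty$, we have $m_n\in S$ for $\omega$-almost every $n$.
\end{proof}

\begin{corollary}
If $G(S,\Z/2)$ and $G(S',\Z/2)$ are quasi-isometric, then the subsets $\log S$
and $\log S'$ of $\R$ are at finite Hausdorff distance.
\end{corollary}

\begin{proof}
Otherwise one of the sets, say $S$, contains a sequence $d_n\to\infty$ such that
the distance from $\log d_n$ to $\log S'$ tends to infinity. With this scaling
sequence, the cone of the second group has cut points and the cone of the first
does not. But a quasi-isometry induces a homeomorphism between them.
\end{proof}

\section{Applications to Divergence}\label{sec:divergence}

The estimates of Section \ref{sec:cones} are sharp enough to determine the
divergence of $G(S,\Z/2)$. We use the definition of Dru\c{t}u, Mozes and Sapir
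\cite[Section 3]{DMS}, with the parameters $\frac15$ and $2$.

\begin{definition}[divergence]
For $a,b,c\in G$, let $\operatorname{div}(a,b,c)$ be the least length of an edge
path from $a$ to $b$ whose vertices are at distance at least
$\frac15 d(c,\{a,b\})-2$ from $c$. The \emph{divergence} $\Div_G(n)$ is the
supremum of $\operatorname{div}(a,b,c)$ over all triples with $d(a,b)\leq n$.
Two functions $h_1,h_2$ are \emph{equivalent} if for some integer $D$ we have
$h_1(n)\leq Dh_2(Dn)+Dn$ and $h_2(n)\leq Dh_1(Dn)+Dn$ for all $n \geq 1$.
\end{definition}

Recall that $n^+$ denotes the least element of $S$ which is at least $n$.

\begin{theorem}\label{thm:divergence}
The divergence of $G=G(S,\Z/2)$ is equivalent to $\min\{n^2,n^+\}$.
\end{theorem}

\begin{proof}
For the upper bounds, translate so that $c=1$. Let $d(a,b)\leq n$, and put
$\rho=\min\{|a|,|b|\}$. If $\rho>2n$, then a geodesic from $a$ to $b$ is already
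a $\frac\rho5$-detour. So assume $\rho\leq2n$. Then every vertex of such a
geodesic has length at most $3n$. Proposition \ref{prop:short}, with
$m=(12n)^+$, gives $\Div_G(n)\leq30\,(12n)^+$.

Next we bound $\Div_G(n)$ quadratically. The subgroups $P$ and $A$ are infinite
and finitely generated. So they contain elements $v_s$ and $v_t$, respectively,
with lengths between $6n$ and $6n+D$, where $D$ depends only on $G$. Suppose
that the geodesic from $a$ to $b$ has an edge from $h$ to $hs^{\pm1}$. Since
$v_s$ commutes with $s$, there is also an edge from $hv_s$ to $hs^{\pm1}v_s$.
Its endpoints have length at least $3n\geq\rho$, and they lie in the same cosets
of $Q$ as those of the original edge. Replace every $s$-edge of the geodesic in
this way, and every $t$-edge likewise using $v_t$. Between $a$, the new edges
and $b$ there are at most $n+1$ gaps. The two ends of each gap lie in one coset
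of $Q$, at distance $O(n)$. Filling the gaps by Lemma \ref{lem:product} gives a
$\frac\rho5$-detour of length $O(n^2)$.

For the lower bound, let $n\geq2$ and let $C$ be as in Proposition
\ref{prop:long}. Take $N=4\lceil C\rceil n$, so that $R=\frac{3N}{5}-2\geq Cn$.
The elements $g^{-N}$ and $g^N$ are joined by an $R$-detour of some length
$\Lambda\leq\Div_G(6N)$. By Proposition \ref{prop:long}(1), either
$\Lambda\geq n^2$ or there is $m\in S$ with $n\leq m\leq C\Lambda$. In both
cases $\min\{n^2,n^+\}\leq C\Div_G(6N)$.
\end{proof}

\begin{example}
Let $m_k=2^{3^k}$ and $S=\{m_k \mid k \geq 1\}$. The function $\min\{n^2,n^+\}$
equals $n$ at $n=m_k$, and it equals $n^2$ for $m_k<n\leq m_k^{3/2}$. The proof
shows that both behaviors are exhibited by a single periodic geodesic, the axis
of $g$. By contrast, a periodic geodesic in a proper CAT(0) space has divergence
which is either linear or at least quadratic \cite{KL}.
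\end{example}

\end{document}
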